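# Arbitrarily Long-Lived Chiral Gravitons in Lattice Moore–Read States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Abelian fractional quantum Hall states are now being prepared on lattices, which lack the rotational symmetry that protects the spin-2 graviton. Simulations of up to 14 bosons suggest that the Moore–Read graviton survives with a relative decay rate near 0.1. Here we treat the problem analytically, for the $\nu=1$ state in a flat Hofstadter (Kapit–Mueller) band at any flux $\phi\le1/4$. We construct an explicit local interaction that annihilates both the ground state and its graviton. Adding it to the three-body repulsion preserves the ground states and the single-mode energy, and keeps the gap open. We prove that it can bring the relative linewidth below any prescribed value in the thermodynamic limit. For the three-body repulsion alone, we prove that the width added by the lattice is exponentially small in $1/\phi$, uniformly in particle number. In both cases the response is exactly chiral.

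*Introduction.*—The Moore–Read (MR) state [1] is the simplest fractional quantum Hall (FQH) liquid expected to host non-Abelian anyons, and a few-atom version has been realized in an optical lattice [2]. FQH liquids also carry an intrinsic metric. Its quantum, the chiral graviton, is the long-wavelength limit of the magnetoroton [3–5] and has been observed by light scattering [6]. The graviton usually lies inside a continuum of other excitations, so its lifetime is a basic question.

On lattices the evidence conflicts. Following work on Abelian states [7,8], Bacciconi *et al.* [9] found a graviton peak in the bosonic Harper–Hofstadter model at $\nu=1$. Band-projected diagonalization gave $\Gamma_G/\omega_G\approx0.08$, although an even–odd effect prevented extrapolation in size. Wang *et al.* [10] argued instead that lattice anisotropy destroys a graviton lying in the continuum as the system grows. Spectral gaps have since been proved for the Laughlin [11] and MR [12] parent Hamiltonians, and Laughlin gap bounds have been transferred to ideal Chern bands [13,14]. To our knowledge, no size-independent bound on the graviton linewidth is known.

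In this work we prove two such bounds. Theorem 1 shows that a local lattice Hamiltonian with exact MR ground states can have an arbitrarily sharp graviton in the thermodynamic limit. This holds at fixed flux, including the value $\phi=1/6$ of Ref. [9]. Theorem 2 limits the broadening that the lattice can cause in the pure three-body model.

*Model and Method.*—We represent the lowest Landau level (LLL) by entire functions with measure $e^{-|z|^2}d^2z/\pi$. Let $b_{u,m}$ annihilate the orbital $z^m/\sqrt{m!}$, magnetically translated to $u$. We write $b_u=b_{u,0}$ for the coherent orbital $|u\rangle$ and $d_u=b_{u,2}$ for the $d$-wave orbital. The labels $r,s$ run over a square lattice with plaquette area $\pi\phi$, where $\phi\le1/4$ is the flux per plaquette. The commutator $\kappa_{rs}=[b_r,b_s^\dagger]$ has modulus $e^{-|r-s|^2/2}$.

Poisson summation gives $\phi\sum_r|r\rangle\langle r|=\sum_{m,n\in\mathbb Z}e^{-\pi(m^2+n^2)/2\phi}U_{mn}$, with unitary magnetic translations $U_{mn}$ and $U_{00}=1$. Hence

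$$
\Big\|\phi\sum_r|r\rangle\langle r|-1\Big\|\le e(\phi)\equiv\Big(\sum_{n\in\mathbb Z}e^{-\pi n^2/2\phi}\Big)^2-1. \tag{1}
$$

The range of the sampling map $(\mathcal V\psi)_r=\sqrt\phi\,\langle r|\psi\rangle$ is the flat Kapit–Mueller band [15]. We identify this band with the LLL through the isometry $\mathcal V(\mathcal V^\dagger\mathcal V)^{-1/2}$. The matrix $\mathcal V\mathcal V^\dagger$ has Gaussian entries and a gap above zero, so $b_r$ and $d_r$ become exponentially localized lattice operators. The orbital of $\sqrt\phi\,b_r$ differs in norm from the band-projected site orbital by at most $e(\phi)$, which is below $4\times10^{-4}$ at $\phi=1/6$. Our model uses these slightly dressed sites.

Define the commuting annihilators

$$
A_r=\sqrt{\phi/2}\;b_r^3,\qquad B_r=\sqrt{\phi/2}\;b_r^2d_r,\qquad C_{rs}=A_rB_s-A_sB_r, \tag{2}
$$

and the Hamiltonians

$$
H=\sum_rA_r^\dagger A_r,\qquad H_v=H+\sum_{r,s}v_{r-s}\,C_{rs}^\dagger C_{rs}. \tag{3}
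$$

Here $H$ is the projected on-site three-body repulsion of strength $W$, in units of $W\phi^2/3$. The second term in $H_v$ is the new interaction. We require $v_r\ge0$ and $\sum_rv_r|r|^2<\infty$.

Let $H_0$ be the continuum MR Hamiltonian, the sum over triples of the projector on zero relative angular momentum. Three bosons in $|r\rangle$ have zero relative angular momentum, and their center of mass is a coherent state that sees flux $3\phi$. Applying Eq. (1) to the center of mass gives

$$
\pm(H-H_0)\le\epsilon H_0,\qquad \epsilon=e(3\phi)<1. \tag{4}
$$

Two-body versions of this comparison appear in Refs. [13,14].

Every state annihilated by all $A_r$ is also annihilated by all $C_{rs}$. Thus $H_0$, $H$ and $H_v$ share the same zero-energy ground states, whose projector we call $P$. Seidel and Tang [12] proved, with computer assistance, that $H_0\ge\frac2{15}(1-P)$ on the plane for every particle number $N$. Therefore

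$$
H_v\ge H\ge\Delta(1-P),\qquad\Delta=\tfrac2{15}(1-\epsilon). \tag{5}
$$

We probe a ground state $\Psi$ with a $d$-wave hop onto doubly occupied sites, weighted by an envelope $f$:

$$
O^-=\sum_rf(r)A_r^\dagger B_r,\quad O^+=(O^-)^\dagger,\quad I^\pm(\omega)=\langle O^\pm\Psi,\delta(\omega-H_v)O^\pm\Psi\rangle. \tag{6}
$$

Write $S=O^-\Psi$, assumed nonzero, and let $\rho$ be the probability measure proportional to $I^-(\omega)\,d\omega/\omega$. We define the relative width about a frequency $\omega_G$ by

$$
w(\omega_G)^2=\int\Big(1-\frac{\omega_G}{\omega}\Big)^2d\rho=\frac{\|S-\omega_GH_v^{-1}S\|_*^2}{\|S\|_*^2}, \tag{7}
$$

where $\|\chi\|_*=\|H_v^{-1/2}\chi\|$ and inverses act on the range of $1-P$. This definition counts all spectral weight. It needs no line-shape assumption or artificial broadening.

*Chirality and geometric quench.*—Since $A_r\Psi=0$, we have $I^+\equiv0$ for every ground state, flux and $v$. This is the lattice form of a selection rule known for model states [5,10,16].

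To identify the remaining signal, take $f=1$ and a polynomial $\Psi$. Metric deformations are generated by the spin $-2$ operator $K=\sum_j\partial_{z_j}^2/(3\sqrt2)$ and its adjoint. The vector $K^\dagger\Psi$ is again a ground state, and the graviton state is $G=(1-P)K\Psi$.

The commutator $[b_r,K]$ equals $d_r/3$ plus a combination of $b_r$ and $b_{r,1}$. Differentiating $b_u^3\Psi=0$ in $u$ gives $b_r^2b_{r,1}\Psi=0$. It follows that

$$
A_rG=B_r\Psi. \tag{8}
$$

Because annihilators commute,

$$
C_{rs}G=(B_sB_r-B_rB_s)\Psi=0,\qquad H_vG=S. \tag{9}
$$

The new interaction therefore annihilates the graviton exactly. The moments $\int\omega^{-j}I^-d\omega$ with $j=0,1,2$ do not depend on $v$.

A weak geometric quench starts from $e^{\lambda(K-K^\dagger)}\Psi$. To first order in $\lambda$,

$$
\langle O^++O^-\rangle(t)=2\lambda\,\mathrm{Re}\langle S,e^{-iH_vt}G\rangle\propto\int\cos\omega t\;d\rho. \tag{10}
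$$

So $\rho$ is the spectrum of the quench signal. The inequality $\min(2,|\omega-\omega_G|t)\le(2+\omega_Gt)|1-\omega_G/\omega|$ gives

$$
\Big|\int\cos\omega t\;d\rho-\cos\omega_Gt\Big|\le(2+\omega_Gt)\,w(\omega_G). \tag{11}
$$

The oscillation is thus undamped as long as $\omega_Gt\ll1/w$.

The density probe of Ref. [9] reduces to Eq. (6) at small flux. Indeed $b_r^2b_{r+\delta}\Psi\propto\delta^2B_r\Psi+O(|\delta|^3)$. After band projection, its two chiralities act at leading order as $O^-$, with amplitudes proportional to $f_G(1)\pm2f_G(\sqrt2)$, where $f_G$ gives the neighbor weights. The weights $1$ and $1/\sqrt2$ used there leave an intensity ratio $(\sqrt2-1)^4\approx0.03$ between the chiralities as $\phi\to0$. The weights $1$ and $1/2$ remove it.

*Suppression of the intrinsic decay.*—We call a state of the infinite system a *pure MR phase* if it has zero energy and filling $\nu=1$, is invariant under lattice translations and global phase rotations, and is ergodic. Ergodic means that the average of any number-conserving local observable over a growing disc has vanishing variance. The Supplemental Material (SM) shows that such phases exist, and that each is a limit of mixtures of finite-$N$ ground states.

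**Theorem 1.** *Fix $\phi\le1/4$ and a pure MR phase. There is a finite frequency $\omega_G\ge\Delta$, independent of $v$, with the following property. For all $\delta,g>0$ there is a range $R$ such that, whenever $v_r\ge g$ for $0<|r|\le R$,*

$$
\limsup_{\ell\to\infty}\;\limsup_{j\to\infty}\;w(\omega_G)\le\delta. \tag{12}
$$

*Here $w$ is evaluated in any sequence of ground states $\Psi_j$, pure or mixed, whose local correlations converge to those of the phase. The envelope is $f(z)=f_0(z/\ell)$, with $f_0\neq0$ smooth and compactly supported.*

The inner limit is the thermodynamic limit, and the outer one is the long-wavelength limit. The frequency $\omega_G$ is the single-mode energy [3] of the unmodified Hamiltonian $H$. In particular, for a fixed short-range profile such as $v_r=g\,e^{-|r|}$, the width tends to zero as $g\to\infty$. The single-mode approximation for the graviton then becomes exact, while the ground states never change and the gap never closes.

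The SM gives the proof, whose mechanism is as follows. The decay products of the graviton make up the vector $S-\omega_GG$. The gap lets us approximate this vector by a sum of local terms $A_r^\dagger x_r\Psi$ with $\langle B_r^\dagger x_r\rangle=0$. Ergodicity then shows that any such sum is nearly a combination of states created by the $C_{rs}^\dagger$. The new interaction raises the energy of these states and leaves $G$ untouched.

*Lattice contribution to the linewidth.*—We now set $v=0$ and $f=1$. Let $w_0$ be the width (7) computed in the continuum, with $H_0$ and $S_0=H_0G$ in place of $H$ and $S$.

**Theorem 2.** *For every $N$, every ground state with $G\ne0$, and every $\omega_G$,*

$$
w(\omega_G)\le\frac{w_0(\omega_G)+\epsilon}{1-\epsilon},\qquad\epsilon=e(3\phi)\simeq4e^{-\pi/6\phi}. \tag{13}
$$

*Proof.* By Eq. (9), $w=\|H^{-1/2}(H-\omega_G)G\|/\|H^{1/2}G\|$, and likewise for $w_0$. On the range of $1-P$, Eq. (4) gives $H^{-1}\le H_0^{-1}/(1-\epsilon)$ and $\|H_0^{-1/2}(H-H_0)H_0^{-1/2}\|\le\epsilon$. The numerator is therefore at most $(1-\epsilon)^{-1/2}(w_0+\epsilon)\|H_0^{1/2}G\|$. The denominator is at least $(1-\epsilon)^{1/2}\|H_0^{1/2}G\|$. ∎

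At $\phi=1/6$, $1/8$ and $1/10$, the value of $\epsilon$ is about $0.18$, $0.062$ and $0.021$. The many-body density of states does not enter. At small flux, the extra decay channels identified in Ref. [10] thus cannot wash out a line that is narrow in the continuum, however large the system.

For the smallest Pfaffian droplets, $w_0$ vanishes. With $N=3$ or $4$, the state $G$ is the only translation-invariant symmetric polynomial of degree $0$ or $2$, respectively, so it is an eigenstate of $H_0$. Reference [7] noted the two-particle Laughlin analogue.

For $N=3$ the energy is $1$. For $N=4$ we have $G\propto u_1^2+u_2^2+u_3^2$ in orthonormal relative coordinates. Each of the four triple projectors then has expectation $1/3$, so the energy is $4/3$. At $\phi=1/10$, both droplets have $w\le0.022$.

*Discussion.*—We have shown that neither the lattice nor the MR correlations impose a lower limit on the graviton linewidth. The numerical estimate $\Gamma_G/\omega_G\approx0.08$ of Ref. [9] describes one choice of interaction, and a local interaction can provably do better by any factor. Moving the graviton relative to the continuum by tuning interactions was proposed in Refs. [10,17]. Equation (9) supplies an interaction that spares the graviton exactly.

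The results have several limits. They concern an exactly flat band, without the residual dispersion and band mixing of the nearest-neighbor model. The interaction in Theorem 1 involves six particles, and the proof gives no numerical value for $R$. That theorem also relies on the gap of Ref. [12]. For the pure three-body model we bound the lattice contribution, but we do not evaluate $w_0$ at large $N$. It remains open whether a finite $v$ already makes the graviton a strictly stable particle.

---

# Supplemental Material

This supplement proves Theorem 1. Ground states are normalized, and a mixture is represented by a purification. Constants $c$ and $O(1)$ terms are uniform in the ground state, in $N$ and in $\ell\ge1$.

We set $\|f\|^2=\sum_r|f(r)|^2$, which grows as $\ell^2$. Smoothness and compact support of $f_0$ give

$$
\sum_r|f(r+u)-f(r)|^2\le c|u|^2. \tag{S1}
$$

## Ground states and pure phases

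A ground state satisfies $b_u^3\Psi=0$ for all $u\in\mathbb C$. Annihilators therefore map ground states to ground states, and $\|b_u\Psi\|\le\sqrt2$.

We use two known degree bounds. An $n$-particle ground state contains no monomial of degree below $n(n-2)/2$ [18]. If every $b_u^2d_u$ also annihilates it, it is a Gaffnian zero mode, and the bound rises to $3n(n-2)/4$ [19]. Applying the first bound to $n$ of the $N$ coordinates gives

$$
b_{u,m_1}\cdots b_{u,m_n}\Psi=0\quad\text{if}\quad\sum_im_i<n(n-2)/2. \tag{S2}
$$

In particular, each $b_{u,m}$ is nilpotent on ground states. Any finite set of these orbitals thus holds a bounded number of particles.

Below, a *polynomial* is a polynomial in finitely many $b_{r,m}$ and their adjoints. By normal ordering, a product of a fixed number of translates of given polynomials is uniformly bounded on ground states. Exchanging two factors centered at $r$ and $s$ changes the resulting vector by $O(e^{-|r-s|})$.

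**Lemma 1.** *Pure MR phases exist. Each is a limit of mixtures of finite-$N$ ground states, and each has $p\equiv\langle B_0^\dagger B_0\rangle>0$.*

*Proof.* Take any phase-rotation-invariant state of the infinite system with $\langle b_u^{\dagger3}b_u^3\rangle=0$ for all $u$. Pass each mode $b_{0,m}$ through a beam splitter of transmission amplitude $t^m$, with $t<1$. (A loss channel is used for a different purpose in Ref. [13].) In normal-ordered correlators this replaces $b_u$ by $e^{-(1-t^2)|u|^2/2}b_{tu}$.

The new state has zero energy and finite mean particle number, so it is a mixture of finite-$N$ ground states. It converges to the original state as $t\to1$. The bounds above therefore also hold in infinite volume.

If $n$ particles occupy the orbitals $m<k$ around $u$, Eq. (S2) gives

$$
\sum_{m<k}(k-m)\,b_{u,m}^\dagger b_{u,m}\le nk-\tfrac12n(n-2)\le\tfrac12(k+1)^2.
$$

In a lattice-invariant state, the left side averages over $u$ to $\nu k(k+1)/2$. Letting $k\to\infty$ gives $\nu\le1$. Under the Gaffnian constraint, the same argument gives $\nu\le2/3$.

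The lattice-invariant zero-energy states form a convex set, which is compact because their correlators are uniformly bounded. The $N$-particle Pfaffian droplet occupies only orbitals $m<N$. Averaging it over lattice translations within radius $\sqrt N$, and taking a limit point, gives a member with $\nu=1$. The members with $\nu=1$ thus form a nonempty closed face. This face has an extreme point, and extreme invariant states are ergodic [20].

Finally, suppose $p=0$, and let $\Omega$ be the vector representing the phase. The function $e^{3|u|^2/2}b_u^2d_u\Omega$ is entire, is bounded by $ce^{3|u|^2/2}$, and vanishes on the lattice. Since $1/\phi>3$, Jensen's formula forces it to vanish identically. This is the Gaffnian constraint, which contradicts $\nu=1$. ∎

## Slowly modulated gravitons

**Lemma 2.** *For each ground state $\Psi$ there is a vector $G$ with $PG=0$ and*

$$
\sum_r\|A_rG-f(r)B_r\Psi\|^2+\sum_{r,s}v_{r-s}\|C_{rs}G\|^2=O(1). \tag{S3}
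$$

*Proof.* Let $F$ be the convolution of $\frac{\sqrt2}{3}f$ with $\bar z/(\pi z)$. It is smooth and bounded, and $\partial_{\bar z}^2F=\frac{\sqrt2}{3}f$. Define

$$
G=(1-P)\int\frac{d^2u}{\pi}F(u)\,b_u^\dagger b_u\Psi,\qquad\beta_r(u)=\sqrt\phi\sum_{m\ge2}\frac{u^{m-2}}{\sqrt{m!}}\,b_r^2b_{r,m}\Psi.
$$

The terms $m=0,1$ would vanish, so $u^2\beta_r(u)$ equals $\sqrt\phi\,e^{|u|^2/2}b_r^2b_{r+u}\Psi$ up to a phase. Thus $\beta_r$ is entire, takes values in the ground space, and is bounded by $ce^{|u|^2/2}$. Also $\beta_r(0)=B_r\Psi$.

Commuting $A_r$ through the density and integrating by parts twice gives

$$
A_rG=\frac3{\sqrt2}\int\frac{d^2u}{\pi}e^{-|u|^2}F(r+u)\,u^2\beta_r(u)=\int\frac{d^2u}{\pi}e^{-|u|^2}f(r+u)\,\beta_r(u).
$$

Replacing $f(r+u)$ by $f(r)$ yields $f(r)B_r\Psi$, by the mean-value property. The remainder $E_r$ lies in the ground space, and $\sum_r\|E_r\|^2=O(1)$ by Eq. (S1). Moreover,

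$$
C_{rs}G=[f(r)-f(s)]B_rB_s\Psi+B_sE_r-B_rE_s.
$$

Equation (S1) and the condition $\sum_rv_r|r|^2<\infty$ now bound the second sum in Eq. (S3). ∎

## A bounded auxiliary Hamiltonian

The terms of $H$ are unbounded, so the usual locality estimates do not apply to it. Let $n_r=b_r^\dagger b_r$, and let $\theta_r$ project on $n_r\ge3$. We introduce

$$
\tilde H=3\phi\sum_r\theta_r=\sum_rA_r^\dagger D_rA_r,\qquad D_r=\frac{6}{(n_r+1)(n_r+2)(n_r+3)}\le1.
$$

It has the same ground states as $H$. Since $b_rB_r\Psi=0$, we also have $D_rB_r\Psi=B_r\Psi$.

**Lemma 3.** *There is a constant $\tilde\Delta>0$ with $\tilde H\ge\tilde\Delta(1-P)$ for all $N$. In addition, $\|S\|\le c\|f\|$.*

*Proof.* Normal ordering gives

$$
[A_r,A_s^\dagger]=\tfrac\phi2\big(6\kappa_{rs}^3+18\kappa_{rs}^2b_s^\dagger b_r+9\kappa_{rs}b_s^{\dagger2}b_r^2\big).
$$

For any square-summable family of vectors $X_r$ of fixed particle number, the Cauchy–Schwarz inequality then gives

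$$
\bigg|\Big\|\sum_rA_r^\dagger X_r\Big\|^2-\sum_{r,s}\langle A_sX_r,A_rX_s\rangle\bigg|\le c\sum_{r,s}|\kappa_{rs}|\,\langle X_r,(1+n_s)^2X_r\rangle. \tag{S4}
$$

For $X_r=f(r)B_r\Psi$, we have $A_sX_r=0$ and $n_s\le2$. This proves the bound on $\|S\|$.

Now take $\chi$ with $P\chi=0$, and set $X_r=A_rH^{-1}\chi$. Then $\sum_rA_r^\dagger X_r=\chi$, and Eq. (5) gives $\sum_r\|X_r\|^2\le\|\chi\|^2/\Delta$. Because $A_sX_r=A_rX_s$, the double sum on the left of Eq. (S4) equals $Z=\sum_{r,s}\|A_sX_r\|^2$.

For every $\eta>0$ we have $(1+n_s)^2\le\eta A_s^\dagger A_s+c_\eta$. Choosing $\eta$ small bounds the right side of Eq. (S4) by $Z/2+c\|\chi\|^2$. Hence $Z\le c\|\chi\|^2$. Since $D_r^{-1}\le c(1+A_r^\dagger A_r)$,

$$
\|\chi\|^2=\sum_r\langle D_r^{-1/2}X_r,D_r^{1/2}A_r\chi\rangle\le c\,\|\chi\|\,\langle\chi,\tilde H\chi\rangle^{1/2}.
$$

This is the claimed gap. ∎

## Locality of the graviton

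**Lemma 4.** *There is a bounded operator $\xi_0$, with lattice translates $\xi_s$, such that the vectors $X_s=D_sA_s\tilde H^{-2}S$ satisfy*

$$
\tilde H^{-1}S=\sum_sA_s^\dagger X_s,\qquad\sum_s\|X_s-f(s)\xi_s\Psi\|^2=O(1). \tag{S5}
$$

*The operator $\xi_0$ does not depend on $\Psi$, $f$ or $v$. Uniformly on ground states, it is a limit of polynomials that remove three particles.*

*Proof.* We combine a Lieb–Robinson argument of the type in Ref. [21] with a spectral filter [22]. Let $o_r=A_r^\dagger B_r\Pi_r$, where $\Pi_r$ allows at most eight particles in the two orbitals $b_r,d_r$. By Eq. (S2), $\Pi_r\Psi=\Psi$.

Write $Y(t)=e^{i\tilde Ht}Ye^{-i\tilde Ht}$ and $\nabla_s(Y)=\|[b_s,Y]\|+\|[b_s^\dagger,Y]\|$. The operator $o_r$ is bounded, and $\nabla_s(o_r)\le ce^{-|r-s|}$.

The operators $1-\theta_s$, $[b_s,\theta_s]$ and $[b_s^\dagger,\theta_s]$ involve finitely many number states of one mode. Each is therefore an integral of the Weyl operators $e^{\alpha b_s^\dagger-\bar\alpha b_s}$ against a Schwartz function. Its commutator with $Y$ consequently has norm at most $c\nabla_s(Y)$.

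We integrate the Heisenberg equation for $b_s$, using $[b_s,\theta_{s'}]=\kappa_{ss'}[b_{s'},\theta_{s'}]$. This first shows that $\|b_s(t)-b_s\|\le c|t|$, so $\nabla_s(o_r(t))$ is finite uniformly in $s$. It then gives, for $t\ge0$,

$$
\nabla_s(o_r(t))\le\nabla_s(o_r)+c\sum_{s'}|\kappa_{ss'}|\int_0^t\nabla_{s'}(o_r(t'))\,dt'.
$$

Iterating, and treating $t<0$ in the same way, we obtain

$$
\|[\theta_s,o_r(t)]\|\le c\min\big(1,e^{c|t|-|r-s|}\big). \tag{S6}
$$

The same bound holds when $\tilde H$ is restricted to any set of sites. By Duhamel's formula, $o_r(t)$ is thus a norm limit of operators acting on finitely many orbitals.

Choose a smooth function equal to $\omega^{-2}$ for $|\omega|\ge\tilde\Delta$, and write it as $\int k(t)e^{i\omega t}dt$. The function $k$ is bounded and decays faster than any power. By Lemma 3, the operator $y_r=\int k(t)\,o_r(t)\,dt$ satisfies $y_r\Psi=\tilde H^{-2}A_r^\dagger B_r\Psi$. Using $A_s=A_s\theta_s$ and $\theta_s\Psi=0$, we find

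$$
X_s=\sum_rf(r)\,D_sA_s[\theta_s,y_r]\Psi.
$$

The operator $D_sA_s$ is bounded. By Eq. (S6), $\|[\theta_s,y_r]\|$ decays faster than any power of $|r-s|$. Hence $\xi_s=\sum_rD_sA_s[\theta_s,y_r]$ converges in norm, and Eq. (S1) gives the estimate in Eq. (S5). The identity in Eq. (S5) follows from the definition of $\tilde H$.

Finally, $\xi_0$ is a norm limit of operators that act on finitely many orbitals and remove three particles. Ground states have bounded occupation in those orbitals. On ground states, each such operator is therefore a map between finite-dimensional spaces of number states, which a polynomial can reproduce. ∎

## Proof of Theorem 1

For any families of vectors $X_r$ and $Y_{rs}$, the Cauchy–Schwarz inequality and Eq. (3) give

$$
\Big\|\sum_rA_r^\dagger X_r+\sum_{r\ne s}C_{rs}^\dagger Y_{rs}\Big\|_*^2\le\sum_r\|X_r\|^2+\sum_{r\ne s}\frac{\|Y_{rs}\|^2}{v_{r-s}}, \tag{S7}
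$$

where pairs with $Y_{rs}=0$ are omitted. All norms below are evaluated as $j\to\infty$ at fixed $\ell$. The $O(1)$ terms may depend on $v$ and on the choices made in the proof. They are negligible beside $\|f\|$ as $\ell\to\infty$.

**The frequency.** By Eqs. (S3) and (S7), $\|H_vG-S\|_*=O(1)$. Together with Eq. (5), this gives

$$
\|S\|_*=\sqrt p\,\|f\|+O(1),\qquad\|H_v^{-1}S-G\|=O(1). \tag{S8}
$$

The same argument applies to $\tilde H$, using Lemma 3 and $D_rB_r\Psi=B_r\Psi$. It gives $\|\tilde H^{-1}S-G\|=O(1)$.

By Lemma 4, the limit $q=\lim_j\langle B_s\Psi_j,\xi_s\Psi_j\rangle$ exists, is independent of $s$, and depends only on the phase. Equation (S5) gives

$$
\|\tilde H^{-1}S\|^2=\sum_s\langle f(s)B_s\Psi,X_s\rangle=q\|f\|^2+O(\ell).
$$

Hence $\|G\|^2=q\|f\|^2+O(\ell)$. We also have $\langle G,S\rangle=p\|f\|^2+O(\ell)$ and $\|S\|\le c\|f\|$. Since $p>0$, these imply $q>0$. We define

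$$
\omega_G=\frac pq=\lim_{\ell\to\infty}\frac{\langle G,HG\rangle}{\|G\|^2}\ge\Delta,
$$

which is independent of $v$.

**The decay products.** Fix $\eta>0$. By construction, $\langle B_0^\dagger(B_0-\omega_G\xi_0)\rangle=0$. Approximate $B_0-\omega_G\xi_0$ by a polynomial using Lemma 4, and subtract a small multiple of $B_0$. This gives a polynomial $x_0$, removing three particles, such that

$$
\langle B_0^\dagger x_0\rangle=0,\qquad\|(B_0-\omega_G\xi_0-x_0)\Psi\|\le\eta
$$

for every ground state $\Psi$. Equations (S5), (S7) and (S8) then yield

$$
\|S-\omega_GH_v^{-1}S\|_*\le\Big\|\sum_rf(r)A_r^\dagger x_r\Psi\Big\|_*+\eta\|f\|+O(1). \tag{S9}
$$

**Their energy cost.** Let $M$ be the number of lattice vectors of length at most $R$, and set

$$
\Xi=\frac1{pM}\sum_{|r-s|\le R}f(r)\,C_{rs}^\dagger B_sx_r\Psi.
$$

The terms with $r=s$ vanish, and $v_{r-s}\ge g$ for the others. Equation (S7) therefore gives

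$$
\|\Xi\|_*\le c_x\|f\|/\sqrt{gM}, \tag{S10}
$$

where $c_x$ depends only on $x_0$ and $p$.

Expanding $C_{rs}^\dagger$, and exchanging $r$ and $s$ in its second term, gives $\Xi=\sum_rA_r^\dagger(U_r-V_r)$ with

$$
U_r=\frac{f(r)}{pM}\sum_{|s-r|\le R}B_s^\dagger B_s\,x_r\Psi,\qquad V_r=\frac1{pM}\sum_{|s-r|\le R}f(s)\,B_s^\dagger B_r\,x_s\Psi.
$$

By Eq. (S1), replacing $f(s)$ with $f(r)$ in $V_r$ causes a total squared error $O(1)$. Next we move $x_r$ to the left in $U_r$, and $B_r$ to the left in $V_r$. The commutators are summable in $s$, so each move costs $O(|f(r)|/M)$, with a constant independent of $R$.

The operators that now act first on $\Psi$ are the disc averages of $B_s^\dagger B_s$ and $B_s^\dagger x_s$. Their means are $p$ and $0$. Let $J$ be either average minus its mean. Ergodicity gives $\|J\Psi\|\to0$ as $R\to\infty$. The factor on the left does not affect this, because any fixed polynomial $Y$ satisfies

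$$
\|YJ\Psi\|^2\le\|J\Psi\|\,\|Y^\dagger YJ\Psi\|\le c\,\|J\Psi\|.
$$

By translation invariance of the phase, there are therefore numbers $\eta_R\to0$, independent of $v$ and $\ell$, such that

$$
\Big(\sum_r\|U_r-V_r-f(r)x_r\Psi\|^2\Big)^{1/2}\le\eta_R\|f\|+O(1). \tag{S11}
$$

By Eq. (S7), the right side also bounds $\|\Xi-\sum_rf(r)A_r^\dagger x_r\Psi\|_*$. Inserting Eqs. (S8)–(S11) into Eq. (7) gives

$$
\limsup_{\ell\to\infty}\limsup_{j\to\infty}w(\omega_G)\le\frac1{\sqrt p}\Big(\eta+\eta_R+\frac{c_x}{\sqrt{gM}}\Big).
$$

Choose $\eta=\delta\sqrt p/2$, which fixes $x_0$. Then take $R$ so large that $\eta_R+c_x/\sqrt{gM}\le\delta\sqrt p/2$. This proves Eq. (12). ∎
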